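\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{\textbf{Question}}
\newtheorem*{conjecture}{\textbf{Conjecture}}

\numberwithin{equation}{section}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\title[Arc Graphs and NIP Graphs With Large Chromatic Number]{Iterated Arc Graphs and NIP Graphs With Large Chromatic Number}
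\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{chromatic number; arc graphs; NIP graphs; Taylor's conjecture}
\subjclass[2020]{03C45; 05C15; 05C63}

\begin{abstract}
The shift graphs are the iterated arc graphs of a linear order. We prove that the strong Taylor conjecture remains false if the linear order is replaced by any finitely many digraphs $H_1,\dots,H_r$ of chromatic number greater than $\beth_2(\aleph_0)$, however far the bound on the chromatic number is raised. Namely, some graph $G$ has elementary extensions of arbitrarily large chromatic number and omits a finite subgraph of every iterated arc graph of every $H_i$. One can take $G$ to be NIP, with a stable edge relation. The proof combines a determinacy argument with a Ramsey theorem that holds for all digraphs of chromatic number greater than $\beth_2(\aleph_0)$.
\end{abstract}

\maketitle

\section{Introduction}
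A large chromatic number $\chi(G)$ forces certain finite graphs to appear in $G$. When $\chi(G)$ is uncountable, every finite bipartite graph appears \cite{EH}, and so does every long enough odd cycle \cite{EHS}. Much less is understood about the collection of all finite subgraphs of such a graph.

Taylor \cite[Problem 1.14]{Taylor} asked how large $\chi(G)$ has to be to ensure that graphs elementarily equivalent to $G$ have unbounded chromatic numbers. The shift graphs suggested an answer. The vertices of $\Sh_r(A)$ are the increasing $r$-tuples from a linear order $A$, and $(s_0,\dots,s_{r-1})$ is joined to $(s_1,\dots,s_r)$ whenever $s_0<\dots<s_r$. For infinite $A$ the finite subgraphs of $\Sh_r(A)$ do not depend on $A$, while the chromatic number grows without bound with $|A|$ \cite{EH-shift}. So the following conjecture \cite[Problem 2]{EHS} would make the answer $\aleph_1$.

\begin{conjecture}[Strong Taylor's Conjecture]
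If $\chi(G)$ is uncountable then, for some $r$, every finite subgraph of $\Sh_r(\omega)$ is a subgraph of $G$.
\end{conjecture}

Hajnal and Komj\'ath \cite{HK} disproved it. Further counterexamples come from uncountably chromatic graphs whose finite subgraphs have very slowly growing chromatic numbers \cite{KS05,LH}. These examples concern the hypothesis $\chi(G)\geq\aleph_1$, and there are positive results under stronger hypotheses. Komj\'ath and Shelah \cite{KS96} found countably many classes $\mathcal K^{n,e}$ of finite graphs such that, when $\lambda^{\aleph_0}=\lambda$, every graph of size and chromatic number $\lambda^+$ contains all members of one of them. Halevi, Kaplan and Shelah proved the conjecture for $\omega$-stable graphs, for superstable graphs with $\chi(G)>2^{\aleph_0}$ \cite{HKS1}, and for stable graphs with $\chi(G)>\beth_2(\aleph_0)$ \cite{HKS2}. In \cite{HKS1} they ask what happens under other tameness assumptions, such as NIP.

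There are thus three ways to try to save the conjecture: raise the bound on $\chi(G)$, assume that $G$ is tame, or replace the shift graphs by sparser graphs. For the third, note that all shift graphs come from a single object. If $\delta$ denotes the operation of taking the arc digraph, then $\Sh_{k+1}(A)$ is the graph underlying $\delta^k(A,<)$. Some such operation is needed, since short odd cycles can be avoided at any chromatic number. But the iteration could start from any digraph $H$ of large chromatic number, and a sparser $H$ gives a weaker conjecture.

We show in ZFC that the conjecture fails even if all three changes are made at once, with any bound, with NIP as the tameness assumption, and with any such $H$.

\begin{theorem*}
Let $H_1,\dots,H_r$ be digraphs, each of chromatic number greater than $\beth_2(\aleph_0)$. There is a graph $G$ such that
\begin{enumerate}
\item $G$ has elementary extensions of arbitrarily large chromatic number;
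\item for all $i\leq r$ and $k<\omega$, some finite subgraph of the graph underlying $\delta^k(H_i)$ has no homomorphism to $G$;
\item $G$ is definable in $(\mathbb R,+,\cdot,2^{\mathbb Z})$, so its theory is NIP, and its edge relation is stable.
\end{enumerate}
\end{theorem*}

This is Corollary \ref{C:main}. Nothing is assumed about the $H_i$ apart from their chromatic numbers, and the homomorphisms in $(2)$ need not respect directions. The special case of a long linear order gives a negative answer to the NIP part of the question in \cite{HKS1}.

The graph $G$ is separated from the $\delta^k(H_i)$ by counting changes of direction along closed walks. Call a digraph \emph{$n$-balanced} if every closed walk made of at most $n$ directed segments has as many forward steps as backward steps. For every $n$ we construct $n$-balanced digraphs of arbitrarily large chromatic number (Proposition \ref{P:chromatic}), and we realize them in an NIP structure (Theorem \ref{T:NIP}). In the other direction, we prove that if $\chi(H)>\beth_2(\aleph_0)$ then every finite coloring of the arcs of $\delta^k(H)$ has a monochromatic odd closed walk whose number of segments is bounded independently of $k$ and of the coloring (Theorem \ref{T:Ramsey}).

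Several earlier ideas enter the construction. Its arcs are modelled on the one-edge amalgamation of \cite{KS96}, where graphs of large chromatic number are obtained from that operation by forcing. As in the graph $G_0$ of Kechris, Solecki and Todorcevic \cite{KST}, an arc changes one letter of a binary word. We bound the chromatic number from below by playing one game for each color and combining the strategies, a method due to Marks \cite{Marks}. Our games have finitely many moves, so they apply to arbitrary colorings. Finite digraphs of large chromatic number whose cycles all change direction many times are known \cite{CHLN}. They have no direct uncountable analogue, because of the obligatory bipartite subgraphs, and this is why we allow balanced cycles.

We do not settle Taylor's original question, and the following are left open.

\begin{question}
\begin{enumerate}
\item Does every graph $G$ with $\chi(G)>\beth_2(\aleph_0)$ have elementary extensions of arbitrarily large chromatic number? This is consistent by \cite{KS05}.
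\item Is there a countable list of graphs, each with elementary extensions of arbitrarily large chromatic number, such that every graph of large enough chromatic number contains all finite subgraphs of one of them?
\end{enumerate}
\end{question}

\section{Notation and Preliminaries}
From model theory we need only compactness, Skolem functions and coheirs; see \cite{TZ}. We write $\lg(p)$ for the length of a sequence $p$ and $p\cat q$ for concatenation. Recall that $\beth_2(\aleph_0)=2^{2^{\aleph_0}}$.

A \emph{digraph} is a set with an irreflexive binary relation $\to$. A pair $u\to v$ is an \emph{arc}, and $u$ is its \emph{tail}. The \emph{underlying graph} is obtained by forgetting directions, and the chromatic number of a digraph is that of its underlying graph. An \emph{orientation} of a graph chooses one direction for each edge. Homomorphisms of graphs preserve edges, and homomorphisms of digraphs preserve arcs. Subgraphs need not be induced.

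A \emph{walk} of length $\ell$ in a digraph is a sequence of vertices $v_0,\dots,v_\ell$ together with signs $\varepsilon_1,\dots,\varepsilon_\ell\in\{1,-1\}$, such that $v_{s-1}\to v_s$ if $\varepsilon_s=1$ and $v_s\to v_{s-1}$ if $\varepsilon_s=-1$. It is \emph{closed} if $v_0=v_\ell$, and \emph{directed} if all signs are $1$. Its \emph{net length} is $\sum_s\varepsilon_s$, which has the same parity as $\ell$. A \emph{segment} is a walk whose signs are all equal. A walk \emph{has at most $n$ segments} if it is a concatenation of at most $n$ segments.

\begin{definition}
Let $D$ be a digraph and $k<\omega$. The vertices of the \emph{$k$-th iterated arc digraph} $\delta^k(D)$ are the directed walks $(v_0,\dots,v_k)$ of $D$. Each directed walk $(v_0,\dots,v_{k+1})$ of $D$ gives an arc
\[(v_0,\dots,v_k)\to(v_1,\dots,v_{k+1}),\]
and we identify the arc with this walk. We write $\delta(D)$ for $\delta^1(D)$.
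\end{definition}

The next lemma is classical \cite{EH-shift,HE}.

\begin{lemma}\label{L:arc}
For every digraph $D$ and every $k$ there is a homomorphism of digraphs $\delta^k(D)\to D$. Moreover, $\chi(D)\leq 2^{\chi(\delta(D))}$.
\end{lemma}
\begin{proof}
The homomorphism sends a walk to its first vertex. Given a proper coloring of $\delta(D)$, assign to each vertex of $D$ the set of colors of the arcs entering it. If $u\to v$, then the color of this arc is in the set assigned to $v$ and not in the set assigned to $u$.
\end{proof}

\begin{definition}
Let $n\geq 1$. A digraph is \emph{$n$-balanced} if every closed walk with at most $n$ segments has net length $0$. A graph is \emph{$n$-balanceable} if it has an $n$-balanced orientation.
\end{definition}

These conditions become stronger as $n$ grows. An $n$-balanced digraph has no directed cycles, so it is an orientation of its underlying graph.

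\begin{lemma}\label{L:pullback}
\begin{enumerate}
\item A digraph with a homomorphism to an $n$-balanced digraph is $n$-balanced.
\item Let $F$ and $G$ be graphs, with $G$ $n$-balanceable. If every finite subgraph of $F$ has a homomorphism to $G$, then $F$ is $n$-balanceable.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ The image of a closed walk is a closed walk with the same signs.

$(2)$ Fix an $n$-balanced orientation of $G$. Given a homomorphism from a finite subgraph of $F$ to $G$, direct each edge in the same way as its image. By $(1)$ this orientation is $n$-balanced. A failure of being $n$-balanced involves only finitely many edges, so $F$ is $n$-balanceable by compactness.
\end{proof}

\begin{example}[Shift Graphs]\label{E:shift}
No $\Sh_r(\omega)$ is $2$-balanceable; compare \cite{Sad}. Indeed, an orientation colors the $(r+1)$-subsets of $\omega$ with two colors. By Ramsey's theorem, and reversing all arcs if necessary, we may assume that $(s_0,\dots,s_{r-1})\to(s_1,\dots,s_r)$ whenever $s_0<\dots<s_r$. There is a directed walk of length $r+1$ from $(0,\dots,r-1)$ to $(r+1,\dots,2r)$. Skipping the number $r$ gives another one, of length $r$.
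\end{example}

\section{Balanced Digraphs With Large Chromatic Number}
In this section we construct an $n$-balanced digraph of chromatic number $\lambda^+$, for any $n\geq 1$ and any infinite cardinal $\lambda$. Fix $n$ and $\lambda$.

\subsection{Digraphs on Binary Words}
Let $\bar a=(a_0,\dots,a_{2n})$ and $\bar b=(b_0,\dots,b_{2n})$ be strictly increasing tuples from a linear order. We write $\bar a\lhd\bar b$ if
\[a_j<b_j\text{ for all even }j\qquad\text{and}\qquad a_j>b_j\text{ for all odd }j.\]
Equivalently,
\[a_0<b_0<b_1<a_1<a_2<b_2<b_3<\dots<a_{2n-1}<a_{2n}<b_{2n}.\]
The relation $\lhd$ is irreflexive and transitive, and we regard it as a digraph.

\begin{lemma}\label{L:order}
If $\bar a$ and $\bar b$ lie on a $\lhd$-walk with at most $n$ segments, then $a_0<b_{2n}$.
\end{lemma}
\begin{proof}
Suppose that $\bar u$ and $\bar v$ lie on one segment, so they are equal or $\lhd$-comparable. For each $j\leq 2n-2$ there is then some $l\in\{j,j+1\}$ with $u_l\leq v_l$. Hence $u_j\leq u_l\leq v_l<v_{j+2}$. Apply this at most $n$ times on the way from $\bar a$ to $\bar b$.
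\end{proof}

By a \emph{word} we mean a sequence of zeros and ones of length less than $\lambda^+$. Since $\lambda^+$ is regular, a well-ordered concatenation of at most $\lambda$ words is a word.

\begin{definition}\label{D:W}
The vertices of the digraph $W_n(\lambda)$ are the pairs $(\bar a,p)$, where $a_0<\dots<a_{2n}<\lambda^+$ and $p$ is a word of length $a_{2n}$. We put $(\bar a,p)\to(\bar b,q)$ if
\begin{enumerate}
\item $\bar a\lhd\bar b$,
\item $p(a_0)=0$ and $q(a_0)=1$, and
\item $p(\xi)=q(\xi)$ for all $\xi<a_{2n}$ other than $a_0$.
\end{enumerate}
\end{definition}

This digraph has $2^\lambda$ vertices.

\begin{lemma}\label{L:W-balanced}
$W_n(\lambda)$ is $n$-balanced.
\end{lemma}
\begin{proof}
Take a closed walk with at most $n$ segments, and let $\gamma$ be the least length of a word occurring on it. By Lemma \ref{L:order}, $a_0<\gamma$ for every vertex $(\bar a,p)$ of the walk. Restrict all the words to $\gamma$. Each step now changes exactly one letter: from $0$ to $1$ if its sign is $1$, and from $1$ to $0$ if its sign is $-1$. As the walk is closed, every position undergoes equally many changes of the two kinds.
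\end{proof}

\subsection{A Game for Each Color}

\begin{proposition}\label{P:chromatic}
$\chi(W_n(\lambda))=\lambda^+$.
\end{proposition}
\begin{proof}
The map $(\bar a,p)\mapsto a_0$ is a proper coloring with $\lambda^+$ colors. Let $c$ be any function from the vertices to $\lambda$. We will find an arc whose ends have the same color.

For a word $q$ and a color $i<\lambda$ we define a game $\Gamma(q,i)$. Two players alternately choose words
\[w_0,\ u_1,\ w_1,\ \dots,\ u_n,\ w_n,\]
where player I chooses the $w_j$ and player II chooses the $u_j$. Together they produce the word
\[r=q\cat\langle 0\rangle\cat w_0\cat u_1\cat w_1\cat\cdots\cat u_n\cat w_n.\]
When playing $w_j$ with $j\geq 1$, player I must also name two positions $a_{2j-1}<a_{2j}$ of $r$ that are occupied by $w_j$. Put $a_0=\lg(q)$. The \emph{outcome} of the play is the vertex $(\bar a,r\restriction a_{2n})$, and I wins if its color is $i$. The game has $2n+1$ moves, so one of the players has a winning strategy.

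Let $S(q)$ be the set of colors $i$ such that I has a winning strategy in $\Gamma(q',i)$ for some word $q'\supseteq q$. Extending $q$ can only shrink $S(q)$.

\begin{claim}
There is a word $q^*$ with $S(q)=S(q^*)$ for all $q\supseteq q^*$.
\end{claim}
\begin{claimproof}
Otherwise, taking unions at limit stages, we build an increasing sequence of words $\langle q_\alpha:\alpha<\lambda^+\rangle$ with $S(q_{\alpha+1})\subsetneq S(q_\alpha)$. But there is no strictly decreasing sequence of length $\lambda^+$ of subsets of $\lambda$.
\end{claimproof}

Put $S=S(q^*)$. We now write a single word from left to right, starting with $q^*$ and taking unions at limit stages. While doing so we run one game for each color.

\emph{The opening.} Go through the colors $i\in S$ in increasing order. By the claim, we can extend the current word to a word $q_i$ such that I has a winning strategy $\sigma_i$ in $\Gamma(q_i,i)$. Do so, then append the letter $1$, and then append the first move of $\sigma_i$.

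Let $q$ be the word obtained after all of $S$ has been treated. Since $q\supseteq q^*$, for every $i\in\lambda\setminus S$ player II has a winning strategy $\tau_i$ in $\Gamma(q,i)$. Set $x_0=\lg(q)$ and append the letter $0$.

\emph{The rounds.} Whenever a strategy is asked for a move, everything written since its previous move is presented to it as one move of its opponent. When $\tau_i$ is asked for the first time, it is presented with everything written after position $x_0$. For $j=1,\dots,n$, in this order, we do the following.
\begin{enumerate}[(a)]
\item For each $i\in\lambda\setminus S$ in increasing order, append the move $u_j$ given by $\tau_i$.
\item Append a letter, and call its position $x_{2j-1}$.
\item For each $i\in S$ in increasing order, append the move $w_j$ given by $\sigma_i$.
\item Append a letter, and call its position $x_{2j}$.
\end{enumerate}
In the game against $\tau_i$, the move $w_j$ of player I includes steps (b)--(d) of round $j$. We let him name $x_{2j-1}$ and $x_{2j}$ with this move. His last move $w_n$ consists of everything written after the last move of $\tau_i$.

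Let $r$ be the final word and let $x=(\bar x,r\restriction x_{2n})$. For every $i\notin S$ we have produced a play of $\Gamma(q,i)$ that follows $\tau_i$ and has outcome $x$. Thus $c(x)\neq i$. It follows that the color $i=c(x)$ belongs to $S$.

For this $i$ we have produced a play of $\Gamma(q_i,i)$ that follows $\sigma_i$. Its outcome $(\bar a,p)$ has color $i$. We have $a_0=\lg(q_i)<x_0$, and by the order of steps (b)--(d),
\[x_{2j-1}<a_{2j-1}<a_{2j}<x_{2j}\qquad(1\leq j\leq n).\]
So $\bar a\lhd\bar x$. The rules of the game give $p(a_0)=0$, whereas we wrote $r(a_0)=1$. At every other position below $a_{2n}$ the words $p$ and $r$ agree. Hence $(\bar a,p)\to x$, and both vertices have color $i$.
\end{proof}

\section{NIP Graphs}
We now replace binary words by real numbers, in order to obtain the digraphs of the previous section inside a tame structure.

\begin{fact}\cite[Section 6]{GH}\label{F:NIP}
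The theory of $\mathcal R=(\mathbb R,+,\cdot,2^{\mathbb Z})$, the real field with a predicate for the integer powers of two, is NIP.
\end{fact}

Fix $n\geq 1$ and an integer $L$ such that $B=2^L>4n$.

\begin{definition}
The vertices of the digraph $D_n$ are the pairs $(\bar a,p)$, where $a_0<\dots<a_{2n}$ are integers and $p\in\mathbb R$. We put $(\bar a,p)\to(\bar b,q)$ if $\bar a\lhd\bar b$ and
\begin{equation}\label{eq:arc}
\left|q-p-B^{-a_0}\right|\leq 2B^{-a_{2n}}.
\end{equation}
\end{definition}

The set $B^{\mathbb Z}$ consists of the $L$-th powers of the elements of $2^{\mathbb Z}$. So, if each $a_j$ is coded by $B^{-a_j}$, then $D_n$ is definable in $\mathcal R$ without parameters.

\begin{lemma}\label{L:D-balanced}
$D_n$ is $n$-balanced.
\end{lemma}
\begin{proof}
Take a closed walk of positive length with at most $n$ segments. Let $\varepsilon_s$ be the sign of its $s$-th step, and let $\bar a^s$ be the tuple of integers at the tail of the arc used in that step. The tuples coming from different steps of one segment are $\lhd$-comparable, so they differ in every coordinate. Therefore each integer occurs at most $n$ times among the $a^s_0$, and at most $n$ times among the $a^s_{2n}$.

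Let $e=\min_s a^s_{2n}$. The changes of the real coordinate along the walk add up to zero, so \eqref{eq:arc} gives
\[\Big|\sum_s\varepsilon_sB^{-a^s_0}\Big|\leq 2\sum_sB^{-a^s_{2n}}\leq 2n\sum_{j\geq e}B^{-j}\leq 4nB^{-e}<B^{1-e}.\]
By Lemma \ref{L:order}, $a^s_0\leq e-1$ for all $s$. Hence the sum on the left is an integer multiple of $B^{1-e}$, and so it is zero.

Write this sum as $\sum_jm_jB^{-j}$, where $m_j$ is the sum of the $\varepsilon_s$ with $a^s_0=j$. If some $m_j$ were nonzero, then for the largest such $j$ the integer $m_j$ would be divisible by $B$. This is impossible, as $|m_j|\leq n<B$. So the net length $\sum_jm_j$ is zero.
\end{proof}

\begin{lemma}\label{L:embedding}
For every infinite $\lambda$, every finite subdigraph of $W_n(\lambda)$ has an injective homomorphism to $D_n$.
\end{lemma}
\begin{proof}
Let $X$ be a finite set of vertices of $W_n(\lambda)$. Choose a finite set $Y\subseteq\lambda^+$ that contains $a_0,\dots,a_{2n}$ for each $(\bar a,p)\in X$. We also require that, for any two distinct vertices $(\bar a,p),(\bar a,q)\in X$, the set $Y$ contains a position where $p$ and $q$ differ. Let $\iota:Y\to\mathbb N$ be strictly increasing, and map $(\bar a,p)\in X$ to $(\iota(\bar a),\widehat p\,)$, where
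\[\widehat p=\sum_{\xi\in Y,\ \xi<a_{2n}}p(\xi)B^{-\iota(\xi)}.\]
This map is injective, by the uniqueness of finite expansions in base $B$. If $(\bar a,p)\to(\bar b,q)$ in $X$, then $\iota(\bar a)\lhd\iota(\bar b)$ and
\[0\leq\widehat q-\widehat p-B^{-\iota(a_0)}=\sum_{\xi\in Y,\ a_{2n}\leq\xi<b_{2n}}q(\xi)B^{-\iota(\xi)}\leq 2B^{-\iota(a_{2n})}.\qedhere\]
\end{proof}

\begin{theorem}\label{T:NIP}
Let $G_n$ be the graph underlying $\delta(D_n)$. Then
\begin{enumerate}
\item $G_n$ is definable in $\mathcal R$, its theory is NIP, and its edge relation is stable;
\item $G_n$ is $n$-balanceable;
\item $G_n$ has elementary extensions of arbitrarily large chromatic number.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)$ Since $D_n$ is definable in $\mathcal R$, so is $G_n$, and Fact \ref{F:NIP} gives NIP. Two vertices $(u,v)$ and $(u',v')$ are adjacent exactly when $v=u'$ or $v'=u$. A Boolean combination of equalities is stable.

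$(2)$ By Lemmas \ref{L:arc}, \ref{L:pullback}(1) and \ref{L:D-balanced}, the digraph $\delta(D_n)$ is $n$-balanced.

$(3)$ Let $\kappa$ be an infinite cardinal. By Lemma \ref{L:embedding} and compactness there is $\mathcal R^*\succ\mathcal R$ such that $D_n(\mathcal R^*)$ contains a copy of $W_n(2^\kappa)$. The graph $G^*=G_n(\mathcal R^*)$ is an elementary extension of $G_n$, and it underlies $\delta(D_n(\mathcal R^*))$. By Proposition \ref{P:chromatic} and Lemma \ref{L:arc},
\[2^\kappa<\chi(D_n(\mathcal R^*))\leq 2^{\chi(G^*)}.\]
Hence $\chi(G^*)>\kappa$.
\end{proof}

By Example \ref{E:shift} and Lemma \ref{L:pullback}(2), the graph $G_2$ already omits a finite subgraph of every shift graph.

\section{Iterated Arc Graphs}
Example \ref{E:shift} relied on Ramsey's theorem for a linear order. In this section we prove a substitute that holds for every digraph of large chromatic number.

\begin{definition}
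Let $H$ be a digraph, let $c$ be a coloring of the arcs of $\delta^k(H)$, and let $i$ be a color. Two vertices $s,s'$ of $\delta^k(H)$, not necessarily distinct, are \emph{$i$-linked} if there are two directed walks in $\delta^k(H)$ such that
\begin{enumerate}
\item they start at the same vertex, and end at $s$ and at $s'$ respectively;
\item one of them has length $k+1$ and the other has length $k+2$;
\item all their arcs have color $i$.
\end{enumerate}
\end{definition}

This relation is symmetric. The next lemma says that an arc of $H$ whose ends have the same type yields a link, each end of which is computed from the corresponding end of the arc alone.

\begin{lemma}\label{L:link}
Let $H$ be a digraph and let $c$ be a coloring of the arcs of $\delta^k(H)$ with finitely many colors. Let $M$ be an expansion of $H$ with built-in Skolem functions and with a $(k+2)$-ary predicate for each color class of $c$. Suppose that $a,b\in M$, that $a\to b$, and that $\tp(a)=\tp(b)$. Then there are a color $i$ and a tuple $\bar t(x)$ of $k+1$ terms such that $\bar t(a)$ and $\bar t(b)$ are $i$-linked vertices of $\delta^k(H)$.
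\end{lemma}
\begin{proof}
Work in a monster model $\mathbb U\succ M$, and let $q=\tp(a)$. For $u\in\mathbb U$ let $M_u\prec\mathbb U$ be the Skolem hull of $u$. Choose a global type $\mathfrak p_a(y)$ that extends $\tp(b/M_a)$ and is finitely satisfiable in $M_a$. It is invariant under the automorphisms that fix $a$, since these fix $M_a$ pointwise. So for $u\models q$ we may define $\mathfrak p_u=\sigma(\mathfrak p_a)$, where $\sigma$ is any automorphism with $\sigma(a)=u$. The type $\mathfrak p_u$ is finitely satisfiable in $M_u$, and it contains $q(y)$ and the formula $u\to y$. Also, $\sigma(\mathfrak p_u)=\mathfrak p_{\sigma(u)}$ for every automorphism $\sigma$.

Call a sequence $(v_0,\dots,v_m)$ \emph{generic} if $v_0\models q$ and
\[v_{j+1}\models\mathfrak p_{v_j}|\{v_0,\dots,v_j\}\qquad\text{for all }j<m.\]
The pair $(a,b)$ is generic. Every generic sequence is a directed walk and can be prolonged to longer generic sequences, and any block of consecutive terms of it is generic. By induction on the length, any two generic sequences of the same length have the same type.

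In particular, all generic sequences with $k+2$ terms have the same color $i$. Here we use that there are only finitely many colors, so that the color predicates still partition the directed walks with $k+2$ terms in $\mathbb U$. Call a finite sequence \emph{good} if it is a directed walk and each block of $k+2$ consecutive terms has color $i$. For a fixed length this is a first order property, and all generic sequences are good.

Take a generic sequence with $k+3$ terms. Its last two terms have the type of $(a,b)$. After applying an automorphism we may write it as $(\bar w,a,b)$, where $\bar w=(w_0,\dots,w_k)$.

\begin{claim}
There are terms $t_1,\dots,t_k$ such that $(\bar w,a,t_1(a),\dots,t_k(a))$ is good.
\end{claim}
\begin{claimproof}
Prolong $(\bar w,a)$ to a generic sequence $(\bar w,z_0,z_1,\dots,z_k)$ with $z_0=a$. We show by downward induction on $j\leq k$ that, for some terms $s_{j+1},\dots,s_k$, the sequence
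\[(\bar w,z_0,\dots,z_j,s_{j+1}(z_j),\dots,s_k(z_j))\]
is good. For $j=k$ it is generic. Suppose that the assertion holds for some $j>0$. It says that $z_j$ satisfies a certain formula with parameters $\bar w,z_0,\dots,z_{j-1}$. This formula belongs to $\mathfrak p_{z_{j-1}}$, so it is satisfied by an element $s(z_{j-1})$ of $M_{z_{j-1}}$. The terms $s,s_{j+1}\circ s,\dots,s_k\circ s$ prove the assertion for $j-1$. The case $j=0$ is the claim.
\end{claimproof}

Let $\bar t(x)=(x,t_1(x),\dots,t_k(x))$. The sequences $(w_0,\dots,w_k,a)$ and $(w_1,\dots,w_k,a,b)$ are generic and have the same length, so they have the same type. Since $(\bar w,\bar t(a))$ is good, it follows that $(w_1,\dots,w_k,a,\bar t(b))$ is good. As $(\bar w,a)$ has color $i$, the sequence $(\bar w,a,\bar t(b))$ is good as well.

Consider the blocks of $k+1$ consecutive terms in the two good sequences
\[(\bar w,\bar t(a))\qquad\text{and}\qquad(\bar w,a,\bar t(b)).\]
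They form directed walks of color $i$ in $\delta^k(\mathbb U)$. The first goes from $\bar w$ to $\bar t(a)$ and has length $k+1$. The second goes from $\bar w$ to $\bar t(b)$ and has length $k+2$. Finally, $a$ and $b$ lie in $M\prec\mathbb U$, so a tuple $\bar w$ that makes both sequences good can be found in $M$.
\end{proof}

\begin{theorem}\label{T:Ramsey}
Let $H$ be a digraph with $\chi(H)>\beth_2(\aleph_0)$. There is $\ell<\omega$ with the following property. For every $k<\omega$ and every coloring of the arcs of $\delta^k(H)$ with finitely many colors, there is a monochromatic closed walk of odd length which is a concatenation of at most $2\ell$ segments, each of length $k+1$ or $k+2$.
\end{theorem}
\begin{proof}
Suppose not. For each $\ell\geq 1$ choose $k_\ell$ and a finite coloring $c_\ell$ of the arcs of $\delta^{k_\ell}(H)$ with no such walk. Then:
\begin{itemize}
\item[($\dagger$)] if $\ell$ is odd and $i$ is a color of $c_\ell$, there is no sequence $s_0,s_1,\dots,s_\ell=s_0$ of vertices of $\delta^{k_\ell}(H)$ in which consecutive terms are $i$-linked.
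\end{itemize}
Indeed, each link gives a walk of color $i$ from $s_j$ to $s_{j+1}$, made of a segment of length $k_\ell+1$ and a segment of length $k_\ell+2$. Together these would form a closed walk with $2\ell$ segments and of odd length $\ell(2k_\ell+3)$.

Let $M$ be an expansion of $H$ in a countable language, with built-in Skolem functions and with predicates for the color classes of all the $c_\ell$. Let $E$ be the set of arcs $a\to b$ with $\tp(a)=\tp(b)$. Using Lemma \ref{L:link}, attach to each arc $a\to b$ in $E$ a sequence
\[\rho=\langle(i_\ell,\bar t_\ell):1\leq\ell<\omega\rangle\]
such that $\bar t_\ell(a)$ and $\bar t_\ell(b)$ are $i_\ell$-linked with respect to $c_\ell$, for every $\ell$. There are at most $2^{\aleph_0}$ such sequences. Let $E_\rho$ be the set of arcs to which $\rho$ is attached.

The graph underlying $(M,E_\rho)$ is bipartite: if it had a cycle of odd length $\ell$, then applying $\bar t_\ell$ to the vertices of this cycle would contradict ($\dagger$). Choose a proper coloring $f_\rho:M\to 2$ of it, and color each vertex $v$ of $H$ by
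\[\big(\tp(v),\ \langle f_\rho(v)\rangle_\rho\big).\]
The first component separates the ends of every arc outside $E$, and the second separates the ends of every arc in $E$. Hence $\chi(H)\leq 2^{\aleph_0}\cdot 2^{2^{\aleph_0}}=\beth_2(\aleph_0)$, a contradiction.
\end{proof}

\begin{remark}
The same bound $\beth_2(\aleph_0)$ serves for all $k$, although $\delta^k(H)$ itself may be countably chromatic. This happens, for example, when $H$ is a linear order of size $\beth_3(\aleph_0)$ and $k\geq 3$ \cite{EH-shift}.
\end{remark}

\begin{corollary}\label{C:not-balanceable}
Let $H$ be a digraph with $\chi(H)>\beth_2(\aleph_0)$. There is $n$ such that, for every $k<\omega$, the graph underlying $\delta^k(H)$ is not $n$-balanceable.
\end{corollary}
\begin{proof}
Let $n=2\ell$, with $\ell$ as in Theorem \ref{T:Ramsey}. Given an orientation of the graph underlying $\delta^k(H)$, color each arc of $\delta^k(H)$ according to whether it agrees with this orientation. The monochromatic walk given by the theorem is a closed walk in the orientation, either with the same signs or with all signs reversed. It has at most $n$ segments, and its net length is odd.
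\end{proof}

\begin{remark}
An infinite chromatic number is not enough in Corollary \ref{C:not-balanceable}. By Proposition \ref{P:chromatic} and compactness, $W_j(\aleph_0)$ has a finite subdigraph $F_j$ with $\chi(F_j)\geq j$. Let $H$ be the disjoint union of the $F_j$. Given $n$, take $k$ larger than $|F_j|$ for all $j<n$. Then $\delta^k(F_j)$ is empty for $j<n$, because $F_j$ has no directed cycles, and it is $n$-balanced for $j\geq n$. So $\delta^k(H)$ is $n$-balanced.
\end{remark}

We can now prove the theorem from the introduction.

\begin{corollary}\label{C:main}
Let $H_1,\dots,H_r$ be digraphs, each of chromatic number greater than $\beth_2(\aleph_0)$. For all large enough $n$, the graph $G_n$ has the following properties.
\begin{enumerate}
\item It has elementary extensions of arbitrarily large chromatic number.
\item For all $i\leq r$ and $k<\omega$, some finite subgraph of the graph underlying $\delta^k(H_i)$ has no homomorphism to $G_n$, and hence none to any elementary extension of $G_n$.
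\item It is definable in $\mathcal R$, its theory is NIP, and its edge relation is stable.
\end{enumerate}
\end{corollary}
\begin{proof}
Items $(1)$ and $(3)$ hold for every $n$, by Theorem \ref{T:NIP}. Let $n$ be at least as large as the numbers given by Corollary \ref{C:not-balanceable} for $H_1,\dots,H_r$. Then $G_n$ is $n$-balanceable, and no graph underlying a $\delta^k(H_i)$ is. Item $(2)$ follows from Lemma \ref{L:pullback}(2).
\end{proof}

Applying Corollary \ref{C:not-balanceable} to the digraphs $W_n(\lambda)$ themselves shows that they form an infinite descending hierarchy, even up to taking arc digraphs.

\begin{corollary}
Let $\lambda\geq\beth_2(\aleph_0)$. There are $n_0<n_1<\cdots$ such that, for every $j$,
\begin{enumerate}
\item $W_{n_{j+1}}(\lambda)$ has a homomorphism to $W_{n_j}(\lambda)$;
\item for every $k$, some finite subgraph of the graph underlying $\delta^k(W_{n_j}(\lambda))$ has no homomorphism to the graph underlying $W_{n_{j+1}}(\lambda)$.
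\end{enumerate}
\end{corollary}
\begin{proof}
For $n<n'$, the map $(\bar a,p)\mapsto((a_0,\dots,a_{2n}),p\restriction a_{2n})$ is a homomorphism $W_{n'}(\lambda)\to W_n(\lambda)$. Let $n_0=1$. By Proposition \ref{P:chromatic} we may apply Corollary \ref{C:not-balanceable} to $W_{n_j}(\lambda)$, and we take $n_{j+1}>n_j$ at least as large as the resulting number. Now use Lemmas \ref{L:W-balanced} and \ref{L:pullback}(2).
\end{proof}

\end{document}
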